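\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\begin{document}

\title{Grafted Rods: The Tilting Transition Without Uniform Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract} -
Rigid rods attached to a plane by elastic joints can be tilted by their van der Waals attraction. The existing theory assumes a common orientation and zero temperature, and places the transition at a grafting density $\rho_c\propto L^{-2/5}$, where $L$ is the rod length. We remove both assumptions in the limit of long rods. Let $A$ be the work needed to lay a rod flat, and $J$ the binding energy of two parallel rods in contact. For every planar Bravais lattice with $L^{-1}\ll\rho\le L^{-\sigma}$, $\sigma>0$, we prove that the rods are upright if $A>3.44\,J$ and that a finite fraction lies flat if $A<3.38\,J$. If the attraction is cut off beyond the first shell of neighbours, the threshold is found exactly and the transition is of first order. At fixed molecular parameters the critical density scales as $L^{-2}$. The main step uses the three dimensional Kakeya theorem.

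\bigskip
\noindent PACS-Numbers: 64.70, 68.35, 05.50

\section{Introduction}

Layers of elongated molecules often tilt, because tilting brings parallel molecules closer together without moving their points of attachment. Tilt and splay of anchored surfactants were analyzed in \cite{SRG}, and the direction of tilt in dense monolayers in \cite{SL}. Grafted rods have also been studied by mean field theory and simulation \cite{Chen,Kramer,SHB}.

The work closest to ours is that of Schmid, Johannsmann and Halperin \cite{SJH}. In their model, immobile joints favour upright rods and the van der Waals attraction favours tilt. They gave all rods the same orientation and minimized the energy. For evenly spaced sites they obtained a second order transition, noted that a first order one may preempt it, and concluded that the transition densities scale as $L^{-2/5}$. Finite temperatures were discussed qualitatively.

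A uniform state provides only an upper bound on the energy. A long rod reaches its neighbours by turning through a tiny angle, so it can gain cohesion at almost no elastic cost. Such bundling is familiar from arrays of pillars and nanowires \cite{Wei,Kag}. To establish a tilting transition, one must show that no arrangement of steep rods, however entangled, collects the cohesive energy of the tilted state. To our knowledge no such bound has been given for this model.

We prove one here, for independent orientations, hard cores and the full $r^{-6}$ attraction. Its main input is the theorem of Wang and Zahl on unions of thin tubes \cite{WZ}. We also use the equidistribution of compressed lattices \cite{EM}. Both results are stated where they are needed.

Section 2 defines the model and solves the linear array. Section 3 treats the planar case, and section 4 compares the results with the uniform theory. The geometric estimates are proved in the appendices.

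\section{The Linear Array}

The axis of rod $i$ is the segment $\ell_i=\{{\bf x}_i+s{\bf n}_i:0\le s\le L\}$. The site ${\bf x}_i$ lies in the plane $z=0$, and the unit vector ${\bf n}_i$ makes an angle $\gamma_i\le\pi/2$ with the normal. Different axes must stay at least one rod diameter $a$ apart. Monomers of size $a$ attract with energy $-c/r^6$. Two long parallel rods in contact are then bound by
\begin{equation}
J=\frac{3\pi cL}{8a^7}.
\end{equation}
From now on lengths are measured in units of $a$. Counting each pair once, the energy of $N$ rods is
\begin{equation}\label{H}
H=A\sum_i u(\gamma_i)-JW,\qquad W=\sum_{i<j}w_{ij},\qquad
w_{ij}=\frac{8}{3\pi L}\int_{\ell_i}\!\int_{\ell_j}\frac{dp\,dq}{|p-q|^6}.
\end{equation}
The integral of $8/(3\pi|p-q|^6)$ along a complete line at distance $r$ from $p$ is $r^{-5}$. The function $u$ is continuous and strictly increasing, with $u(0)=0$ and $u(\pi/2)=1$. This includes the Hookean joint $u=\sin^2\gamma$, and every bending energy of \cite{SJH} that is finite at $\pi/2$.

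We shall often use a packing bound. Cylinders of diameter 1 about the axes do not overlap, so a ball of radius $R\ge1$ contains a total axis length of at most $CR^3$. Here and below $C$ denotes absolute constants. Summation over dyadic shells gives, for every point $p$,
\begin{equation}\label{pack}
\sum_j\int_{\ell_j\cap\{|p-q|\ge R\}}\frac{dq}{|p-q|^6}\le CR^{-3}.
\end{equation}
In particular, discarding pieces of rods of total length $\mu NL$ lowers $W$ by at most $C\mu N$.

In the linear array the sites lie on a line with spacing $D>1$, and the rods move in the vertical plane through that line. A rod must clear the foot of its neighbour, so $\gamma\le\gamma_{up}=\arccos(1/D)$, except at the two ends of the array.

At tilt $\gamma$ the perpendicular gap between adjacent feet is $D\cos\gamma$. A relative rotation of order $1/L$ reduces the gap between the tips to 1. The attraction of such a pair is
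\begin{equation}\label{h}
h(v)=\int_0^1\frac{d\tau}{[(1-\tau)/v+\tau]^5}=\frac{v+v^2+v^3+v^4}{4},\qquad v=\frac1{D\cos\gamma},
\end{equation}
whereas parallel rods have only $v^5$. Long blocks of rods can converge in this way simultaneously. Appendix A shows that nothing does better.

\begin{theorem}
Fix $D>1$. Let $N\to\infty$ and then $L\to\infty$, with $A/J\to\kappa<\infty$. The ground state energy of the linear array satisfies
\begin{equation}\label{lin}
\frac{\min H}{NJ}\to\min_{0\le\gamma\le\gamma_{up}}
\Big[\kappa u(\gamma)-\zeta(5)\,h\Big(\frac1{D\cos\gamma}\Big)\Big].
\end{equation}
\end{theorem}

For the Hookean joint the bracket is strictly concave in $\cos^2\gamma$, so its minimum lies at an endpoint. There is therefore a first order transition from upright bundles to the close packed state $\gamma=\gamma_{up}$. Equating the endpoint values gives
\begin{equation}
\kappa_c=\zeta(5)\,\frac{4+3D^{-1}+2D^{-2}+D^{-3}}{4(1+D^{-1})}.
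\end{equation}
For a dilute array $\kappa_c\to\zeta(5)$, and the threshold no longer depends on the density. We next show that this feature survives in the plane.

\section{The Planar Case}

Let the sites be the $N$ points of a Bravais lattice inside a large disc. The lattice has an arbitrary fixed shape, nearest neighbour distance $D$ and density $\rho\propto D^{-2}$. Each ${\bf n}_i$ ranges over the upper hemisphere. Allowed configurations have the weight $e^{-H/k_BT}$ relative to the uniform probability measure. At $T=0$ we take any ground state.

We let $N\to\infty$ and then $L\to\infty$, with
\begin{equation}\label{lim}
A/J\to\kappa<\infty,\qquad k_BT\ln L/J\to0,\qquad D\ge L^{\sigma}
\end{equation}
for some fixed $0<\sigma\le1$. Since $J\propto L$, any fixed temperature is admitted. Let $\nu$ be any limit point of the equilibrium distribution of the tilt angle of a randomly chosen rod. The order parameter is the fraction of rods that lie flat,
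\begin{equation}
f=\nu(\{\pi/2\}).
\end{equation}

Rods can now pass one another, so the ordering used for the linear array is lost. Three estimates, proved in Appendix B, take its place. The first two hold uniformly in the number of rods and in the configuration, and do not require a lattice.

\begin{prop}[Steep rods cannot condense]\label{steep}
Fix $\eta,\sigma>0$. Any $N$ rods with $\cos\gamma_i\ge\eta$, grafted at mutual distances of at least $L^\sigma$, have $W/N\to0$ as $L\to\infty$.
\end{prop}

\begin{prop}[Cohesion of flat rods]\label{flat}
Let $w_+=3.44$ and $\epsilon>0$. If $\eta$ is small enough and $L$ is large enough, any $N$ rods with $\cos\gamma_i\le\eta$ have $W\le(w_++\epsilon)N$.
\end{prop}

\begin{prop}[Close packing is attainable]\label{hex}
Let $\rho\to0$ and $\rho L\to\infty$. For each $\epsilon>0$ there are uniformly tilted states, with distances between axes bounded below by a constant greater than 1, such that $W\ge(w_--\epsilon)N$ for large $L$ and $N$. Here
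\[
w_-=\frac12\sum_{(m,n)\ne(0,0)}(m^2+mn+n^2)^{-5/2}\approx3.381 .
\]
\end{prop}

Appendix B also treats the truncated model, in which the attraction is set to zero for $r>5/3$. There the three propositions hold with equal constants,
\begin{equation}\label{w0}
w_+=w_-=w_0=\frac8\pi\int_{-4/3}^{4/3}\frac{ds}{(1+s^2)^3}\approx2.908 .
\end{equation}

We first bound the attraction in an arbitrary configuration. Call a rod flat if $\cos\gamma\le\eta$, and steep otherwise. Let $N_\eta$ be the number of flat rods. Pairs of flat rods are covered by Proposition \ref{flat}. A pair containing a steep rod is of one of two kinds.
\begin{itemize}
\item Both rods have $\cos\gamma\ge\eta^2$. These pairs contribute $o(1)N$ by Proposition \ref{steep}.
\item One rod has $\cos\gamma<\eta^2$, and so lies below the height $\eta^2L$. Discard the lowest piece of length $2\eta L$ from every steep rod. What remains lies above $2\eta^2L$. By (\ref{pack}), these pairs contribute at most $(C\eta+o(1))N$.
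\end{itemize}
Hence $W\le(w_++\epsilon)N_\eta+(C\eta+o(1))N$. The set $\{\cos\gamma\le\eta\}$ is closed and shrinks to $\{\pi/2\}$. Taking $L\to\infty$, then $\eta\to0$, then $\epsilon\to0$, we obtain
\begin{equation}\label{Wf}
\limsup\,\langle W\rangle/N\le w_+f .
\end{equation}

Next we bound the thermal energy from above. Take a trial state whose distances exceed 1 by a fixed margin, and let each rod turn by up to $\epsilon/L$. Distances change by at most $2\epsilon$. For small $\epsilon$ the hard cores are respected, and $W$ drops by at most $C\epsilon N$. The directions allowed to each rod have probability at least $L^{-3}$ when $L$ is large. The entropy relative to a probability measure is never positive, so
\begin{equation}\label{trial}
\langle H\rangle\le-k_BT\ln Z\le H_{trial}+(C\epsilon+o(1))NJ+3Nk_BT\ln L .
\end{equation}
The last term is negligible by (\ref{lim}). The upright state has $H_{trial}\le0$, and the state of Proposition \ref{hex} has $H_{trial}\le N[A-(w_--\epsilon)J]$. Together with (\ref{Wf}) this yields
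\begin{equation}\label{master}
\kappa\int u\,d\nu-w_+f\le\min(0,\kappa-w_-).
\end{equation}

Now $\int u\,d\nu=f+\int_{\gamma<\pi/2}u\,d\nu$, and the right side of (\ref{master}) is at most $f(\kappa-w_-)$. The phase behaviour can be read off directly.

\begin{theorem}
Assume (\ref{lim}) and $\rho L\to\infty$.
\begin{itemize}
\item[(a)] If $\kappa>3.44$, then $\nu$ is concentrated at $\gamma=0$.
\item[(b)] If $\kappa<3.38$, then $f\ge(3.38-\kappa)/(3.44-\kappa)$.
\item[(c)] For every $\kappa$, one has $\kappa\int_{\gamma<\pi/2}u\,d\nu\le0.06\,f$.
\item[(d)] For the truncated model, $\nu$ is instead concentrated at $0$ if $\kappa>w_0$ and at $\pi/2$ if $\kappa<w_0$. The free energy per rod, in units of $J$, tends to $\min(0,\kappa-w_0)$.
\end{itemize}
\end{theorem}

With the full attraction the transition thus lies at $A/J=3.41\pm0.03$, whatever the lattice, density and temperature within the stated range. At $\kappa=2$, for example, more than 95\% of the rods lie flat. By (b) and (c), tilt never appears without flat rods, so a common tilt angle cannot grow continuously from zero. The flat rods are also locally aligned. Appendix B shows that at least 93\% of their length has another flat rod, with an asymptotically parallel axis, within two diameters.

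Finally we keep the molecular parameters fixed and ask for the critical density, as in \cite{SJH}. Then $\kappa=0$.

\begin{theorem}
Fix $a,c,A,T$ and $\epsilon,\sigma>0$, and let $L\to\infty$. If $D\ge(2+\epsilon)L$, then $\nu$ is the distribution of an isolated rod and $f=0$. If $L^\sigma\le D\le(2-\epsilon)L$, then $f$ is bounded below by a positive constant depending only on $\epsilon$.
\end{theorem}

In the first case the rods cannot touch. The total attraction on any rod is $O(L^{-4})$, uniformly in the orientations, which proves the claim.

In the second case, by (\ref{Wf}) and (\ref{trial}), it suffices to find a trial state with distances of at least 2 and with $W/N$ bounded below. Divide the lattice into rows of spacing $D$. The rows are at least $\sqrt3D/2$ apart.
\begin{itemize}
\item If $D\le3L/4$, tilt all rods along the rows with $D\cos\gamma=2$. Neighbours run side by side over a length of at least $L/4$.
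\item If $D>3L/4$, lay the rods in the plane, on parallel lines at the angle $\arcsin(2/D)$ to the rows, with alternate rods pointing in opposite directions. Each rod stays within distance 3 of its row. The rods form pairs which overlap over a length $\min(D,2L-D)-o(1)$.
\end{itemize}
In both states the overlapping rods are at distance 2, so $W/N\ge2^{-6}\min(1/2,\epsilon)-o(1)$. This completes the proof.

The critical spacing is therefore $D_c\sim2L$, and
\begin{equation}
\rho_c\propto L^{-2}.
\end{equation}
For the triangular lattice $\rho_c\sim1/(2\sqrt3L^2)$.

\section{Discussion}

The density $\rho\propto L^{-2/5}$ found in \cite{SJH} marks the instability of the upright state against an infinitesimal uniform tilt. It lies inside the range of Theorem 2, with $\kappa=0$. More than 98\% of the rods are flat on both sides of it, so it does not mark the onset of tilt in equilibrium.

A joint that forbids large angles does not restore a transition out of the uniform upright state at this density. Suppose only that the bending energy is $A_1\gamma^2$ at small angles. Letting neighbours lean together in pairs costs about $A_1(D/2L)^2$ per rod. By (\ref{h}) it gains about $J/(8D)$, whereas the upright state has a cohesion of order $JD^{-5}$. At fixed molecular parameters the pairs are favoured throughout $1\ll D\ll L$.

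The geometry behind Proposition \ref{steep} is that of the Kakeya problem. A projective map that sends the substrate to infinity turns separated grafting sites into separated directions. Besicovitch's construction shows that tubes with separated directions can be compressed into a surprisingly small volume. The theorem of \cite{WZ} limits this compression to less than any power of the aspect ratio. This is why we need the spacing to grow as some power of $L$.

The close packed state also differs from that of a dense monolayer, where the rods tilt towards nearest or next nearest neighbours \cite{SL}. Here touching rods come from distant sites, and the azimuth has to be tuned to the arithmetic of the lattice. The description of strongly compressed lattices by hyperbolic geometry was used by Levitov for flux lines \cite{Lev}.

Several questions remain open. For the full $r^{-6}$ attraction we have not closed the gap between $w_-$ and $w_+$, and we expect $w_-$ to be the exact threshold. Our results concern the polar angle and local alignment. They do not decide the azimuthal quasi long range order proposed in \cite{SJH}. Poisson grafting and planar arrays at fixed $D/a$ are not covered. The results are asymptotic, and we have no useful estimate of the rod length at which they become accurate.

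\section{Conclusions}

Long grafted rods undergo a tilting transition when every rod is free to choose its own orientation, and the transition persists at finite temperature. In a dilute planar array steep rods gain a negligible part of the available cohesion, so tilt sets in through rods that lie flat. Over a wide range of densities the threshold is $A/J=3.41\pm0.03$. It is obtained exactly for the truncated attraction and for the ground state of the linear array. At fixed molecular parameters the critical density scales as $L^{-2}$ rather than $L^{-2/5}$.

\section*{Appendix A: The one dimensional case}

We use signed angles, put $t_i=\tan\gamma_i$, and omit the two end rods. The others have $|t_i|\le D$ and reach the height $L/D$. They cannot cross, so $t_i-t_{i+1}\le D^2/L$. The sum of the increments telescopes, and therefore
\[
\sum_i|t_{i+1}-t_i|\le2ND^2/L+2D .
\]
Fix an integer $K$ and $\epsilon>0$. By Markov's inequality, all but $\epsilon N$ rods satisfy $|t_{i+k}-t_i|=O(1/L)$ for all $|k|\le K$. The constant depends on $D$, $K$ and $\epsilon$.

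Consider such a rod $i$. The tips of these $2K+1$ rods have equal heights up to $O(1)$. Take a point of rod $i$ that is not within $O(1)$ of its ends. The perpendicular from this point to rod $i+k$ meets all intermediate rods, so its length is at least $|k|$.

The distance from rod $i$ to the line of rod $i+k$ is an affine function of arc length. It equals $|k|D\cos\gamma_i+o(1)$ at the foot, and is at least $|k|-o(1)$ at the tip. Thus
\[
w_{i,i+k}\le|k|^{-5}\,h\big(1/(D\cos\gamma_i)\big)+o(1).
\]
No other rod can enter the strip between rods $i\pm K$ below their tips. By (\ref{pack}), the other rods contribute at most $CK^{-3}+o(1)$ to $\sum_jw_{ij}$. The exceptional rods contribute at most $C\epsilon N$ to $W$. Summing over $i$, and letting $K\to\infty$ and $\epsilon\to0$ after $L\to\infty$, gives the lower bound in (\ref{lin}).

For the upper bound fix $\gamma<\gamma_{up}$, and put $b=D\cos\gamma-1-\epsilon>0$. Divide the array into blocks of $m$ rods with angles $\gamma-lb/L$, $l=0,\dots,m-1$. Within a block each gap decreases linearly from $D\cos\gamma$ to $1+\epsilon$, up to $o(1)$. Between blocks the gap increases. The state is therefore allowed. Letting $L\to\infty$, then $m\to\infty$, then $\epsilon\to0$ gives the bracket in (\ref{lin}). The endpoint $\gamma_{up}$ follows by continuity.

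\section*{Appendix B: The planar case}

\subsection*{Steep rods: proof of Proposition \ref{steep}}

A $\delta$-tube is the $\delta$-neighbourhood of a unit segment in ${\mathbb R}^3$. We use the following result, Theorem 1.2 of \cite{WZ}.

\begin{quote}
For each $\epsilon>0$ there is $K>1$ such that the following holds for all sufficiently small $\delta$. Consider a family of $\delta$-tubes ${\cal T}$ in the unit ball, such that every $b_1\times b_2\times2$ rectangular prism contains at most $100\,b_1b_2\delta^{-2}$ of them. If measurable sets $Y({\cal T})\subset{\cal T}$ have volumes $|Y({\cal T})|\ge\lambda|{\cal T}|$, then
\begin{equation}\label{WZ}
\Big|\bigcup Y({\cal T})\Big|\ge\delta^\epsilon\lambda^K\sum|{\cal T}| .
\end{equation}
\end{quote}

We thicken the rods to the radius $\xi=L^{\sigma/2}$, which satisfies $1\ll\xi\ll D$. Let ${\cal T}_i$ be the $\xi$-neighbourhood of the prolonged segment $\{{\bf x}_i+s{\bf n}_i:-2L\le s\le3L\}$. In units of $5L$ these are $\delta$-tubes with $\delta=\xi/(5L)$, and the sites are at least $\Delta=L^\sigma/(5L)$ apart.

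\medskip\noindent
(i) {\em The prism condition holds.} It is trivial for a prism containing one tube. Suppose a prism contains $k\ge2$ tubes. Its section $S$ by the substrate is convex, and contains a disc of radius $\delta$ about each of the $k$ sites. The convex hull of two such discs contains a $2\delta\times\Delta/3$ rectangle lying within distance $\Delta/2$ of the first site. These rectangles are disjoint for different sites, so $|S|\ge2k\delta\Delta/3$.

The prism also contains a point at height at least $3\eta/5$, and hence a cone over $S$. Thus $2b_1b_2\ge\eta|S|/5$, which gives
\[
k\le\frac{15\,b_1b_2}{\eta\,\delta\Delta}.
\]
Since $\delta/\Delta\to0$, the condition holds for large $L$. It then holds for every subfamily.

\medskip\noindent
(ii) {\em Crowded points are rare.} Let $m(p)$ be the number of tubes containing $p$, and let $M=L^{\sigma/4}$. We claim that
\begin{equation}\label{mult}
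\int_{m>M}m\,d^3p=o(1)\,N\xi^2L .
\end{equation}
Group the tubes according to the cube of a grid of side $L$ that contains their midpoint. Each group fits in a ball of radius $5L$, and each point is reached by at most $C_0$ groups. Where $m>M$, some group has multiplicity $m_g\ge m/C_0$. It is therefore enough to bound $\int_Em_g$ for each group, where $E=\{m_g>M/C_0\}$.

If the group has $k$ tubes, then $|E|\le C_0k|{\cal T}|/M$. Let $k'$ of them satisfy $|{\cal T}\cap E|\ge\lambda|{\cal T}|$. Apply (\ref{WZ}) to these tubes, with $Y={\cal T}\cap E$ and $\epsilon=\sigma/8$. This gives
\[
k'/k\le C_0\lambda^{-K}(5L)^{\sigma/8}/M\to0 .
\]
Hence $\int_Em_g\le(\lambda+o(1))k|{\cal T}|$. As $\lambda>0$ is arbitrary, (\ref{mult}) follows.

\medskip\noindent
(iii) {\em Close contact is rare.} Fix $R\ge1$ and a rod $i$, and write $p(s)={\bf x}_i+s{\bf n}_i$ for $0\le s\le L$. For each rod $j\ne i$ that comes within $R$ of rod $i$, let $d_j(s)$ be the distance from $p(s)$ to the line of rod $j$. It has the form $|{\bf b}+s{\bf v}|$. Define the intervals
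\[
I_j=\{s:d_j(s)\le R\}\subset G_j=\{s:d_j(s)\le\xi/2\}.
\]
The vector ${\bf x}_i-{\bf x}_j$ is horizontal, so $d_j(0)\ge\eta L^\sigma>\xi/2$. Hence $d_j$ falls from $\xi/2$ to $R$ inside $G_j$, and $|G_j|\ge(\xi/2-R)/|{\bf v}|$. Also $|I_j|\le2R/|{\bf v}|$. For large $L$ we conclude that
\begin{equation}\label{ratio}
|I_j|\le8R\,|G_j|/\xi .
\end{equation}

If $s\in G_j$, the point of line $j$ nearest to $p(s)$ lies on the prolonged segment. The ball of radius $\xi/2$ about $p(s)$ is then contained in ${\cal T}_j$. Let $B_i$ be the set of $s$ belonging to more than $M$ of the $G_j$. The discs of radius $\xi/2$ normal to rod $i$ at these points lie in ${\cal T}_i\cap\{m>M\}$. By (\ref{mult}),
\[
\sum_i|B_i|=o(1)\,NL .
\]

The intervals $G_j$ with at least half their length outside $B_i$ have total length at most $2ML$. From the remaining intervals, choose a subfamily with the same union that covers no point more than twice. This shows that their union has length at most $4|B_i|$. With (\ref{ratio}) we get
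\[
\Big|\bigcup_jI_j\Big|\le16RML/\xi+4|B_i| .
\]
Since $M/\xi\to0$, the parts of rods lying within $R$ of another rod have total length $o(1)NL$. Discarding them and using (\ref{pack}) gives $W/N\le CR^{-3}+o(1)$. Now let $R\to\infty$.

\subsection*{Flat rods: proof of Proposition \ref{flat}}

(i) {\em Removing the tail.} We use an Ewald splitting together with positive definiteness, as in linear programming bounds for energies \cite{CK}. Start from $r^{-6}=\frac12\int_0^\infty t^2e^{-tr^2}dt$, and put
\[
g(r)=\frac12\int_0^2t^2\big[(2/t)^{3/2}e^{-2r^2}-e^{-tr^2}\big]dt .
\]
The bracket has the three dimensional Fourier transform $(\pi/t)^{3/2}(e^{-k^2/8}-e^{-k^2/4t})\ge0$. Hence $\sum_{i,j}\int_{\ell_i}\int_{\ell_j}g\ge0$, with the terms $i=j$ included. The new kernel
\[
V(r)=r^{-6}+g(r)=\frac12\int_2^\infty t^2e^{-tr^2}dt+\frac83e^{-2r^2}
\]
is positive and at most $Cr^{-6}$. We obtain
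\begin{equation}\label{ew}
2W\le(g_0+o(1))N+\frac1L\sum_i\int_{\ell_i}\Phi(p)\,dp,\qquad
\Phi(p)=\frac8{3\pi}\sum_{j\ne i}\int_{\ell_j}V(|p-q|)\,dq ,
\end{equation}
where
\[
g_0=\frac8{3\pi}\int_{-\infty}^\infty g(|s|)\,ds=\frac{64\sqrt2}{45\sqrt\pi}<1.1348 .
\]
A complete line at distance $r$ from $p$ contributes to $\Phi$ the amount
\[
\psi(r)=\frac4{3\sqrt\pi}\int_2^\infty t^{3/2}e^{-tr^2}dt+\frac{64}{9\sqrt{2\pi}}\,e^{-2r^2}.
\]
The first term equals $r^{-5}\Gamma(\frac52,2r^2)/\Gamma(\frac52)$. We need two values:
\[
\psi_1=\psi(1)\approx0.54942+0.38394<0.9334,\qquad
\psi_2=\psi(\sqrt3)\approx0.00223+0.00703<0.0093 .
\]

\medskip\noindent
(ii) {\em Reduction to discs.} Let $\Sigma$ be the supremum of $\sum_j\psi(|y_j|)$ over planar sets $\{0,y_1,y_2,\dots\}$ with mutual distances of at least 1. We claim that $\Phi(p)\le\Sigma+\epsilon$ if $\eta$ is small enough and no rod ends within a large fixed distance $B$ of $p$.

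Otherwise there is a sequence of counterexamples with $\eta\to0$ and $B\to\infty$. Translate $p$ to the origin. By (\ref{pack}), we can fix $R$ so that the rods missing the ball of radius $R$ contribute less than $\epsilon/2$. The number of remaining rods is bounded. Along a subsequence they converge to complete horizontal lines with mutual distances of at least 1, one of which passes through $p$.

Two horizontal lines that are not parallel must differ in height by at least 1. We may therefore rotate each class of parallel lines about the vertical through $p$ until all lines are parallel. This preserves the hard core condition and all distances from $p$. A cross section is now a planar set of the above kind with sum at least $\Sigma+\epsilon/2$, a contradiction.

The points within $B$ of a rod end have total length at most $CB^3N$, and $\Phi$ is bounded there. Thus (\ref{ew}) gives $2W/N\le g_0+\Sigma+\epsilon+o(1)$.

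\medskip\noindent
(iii) {\em The planar bound.} We use a weighted form of the classical argument that a disc touches at most six others. To a point at distance $r\in[1,\sqrt3]$ from the origin, assign the open arc of directions centred on it with half width
\[
\alpha(r)=\arccos(r/2)-\pi/6 .
\]
These arcs are disjoint. To see this, write $re^{i\alpha(r)}=e^{is}+e^{-i\pi/6}$, where $s=2\alpha(r)+\pi/6$ lies in $[\pi/6,\pi/2]$. Then
\[
|re^{i\alpha(r)}-r'e^{-i\alpha(r')}|^2=1+2(1-\sin s)(1-\sin s')-2\cos s\cos s'\le1,
\]
because $1-\sin s\le\cos s$. Points with overlapping arcs would therefore be less than 1 apart. With $r_j=|y_j|$ it follows that
\begin{equation}\label{arc}
\sum_{r_j\le\sqrt3}\frac6\pi\,\alpha(r_j)\le6 .
\end{equation}
On $[1,\sqrt3]$ the function $\psi$ is convex and $\alpha$ is concave. Comparing the endpoints gives $\psi-\psi_2\le(\psi_1-\psi_2)\,6\alpha/\pi$. Hence
\[
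\sum_j\max(\psi(r_j)-\psi_2,0)\le6(\psi_1-\psi_2).
\]

By comparison of areas, at most $4r^2+4r$ of the $y_j$ lie within distance $r$. Under the probability measure $-\psi'(r)dr/\psi_2$ on $[\sqrt3,\infty)$, the variable $r^2-3$ is a mixture of exponential variables with rates of at least 2. The mean of $r^2$ is thus at most $7/2$, and
\[
\sum_j\min(\psi(r_j),\psi_2)\le\int_{\sqrt3}^\infty(4r^2+4r)\,|\psi'(r)|\,dr
\le\big(14+4\sqrt{7/2}\big)\psi_2<21.5\,\psi_2 .
\]
Altogether $g_0+\Sigma\le g_0+6\psi_1+15.5\,\psi_2<6.88$, which proves the proposition.

\medskip\noindent
(iv) {\em The truncated model.} Omit step (i), and apply step (ii) to the truncated kernel. A line at distance $r\ge1$ contributes at most $(w_0/3)r^{-5}$, and nothing if $r>5/3$. On $[1,5/3]$ we have $r^{-5}\le6\alpha(r)/\pi$. Indeed the left side is convex, the right side is concave, they agree at $r=1$, and at $r=5/3$ their values are $0.078$ and $0.119$. Now (\ref{arc}) gives $\Sigma\le2w_0$, so we may take $w_+=w_0$.

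\medskip\noindent
(v) {\em Local alignment.} Return to the full attraction and fix $\theta>0$. Call a point of a flat rod unpaired if no other flat rod passes within distance 2 with its axis at an angle below $\theta$ to the first. Repeat step (ii) for unpaired points. Every $y_j$ with $r_j\le\sqrt3$ now has a vertical coordinate of modulus at least 1. Its arc lies within
\[
\arccos(1/r_j)+\alpha(r_j)\le\pi/3
\]
of the vertical, where we used $r^{-2}+r^2/4\ge1$. The right side of (\ref{arc}) improves from 6 to 4.

An unpaired length $f_0NL$ therefore lowers the bound on $W/N$ by $(\psi_1-\psi_2)f_0\ge0.92f_0$. This adds $0.92f_0$ to the left side of (\ref{master}). In the limit $L\to\infty$, $\eta\to0$ we get $0.92f_0\le0.06f$, and so $f_0\le0.07f$.

\subsection*{Close packing: proof of Proposition \ref{hex}}

Write the grafting lattice as $\rho^{-1/2}\Lambda$, where $\Lambda$ is fixed and has unit cell area. Give all rods the tilt $\gamma$ and a common azimuth. In a plane normal to the rods, their lines form the lattice
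\[
\Big(\frac{\cos\gamma}{\rho}\Big)^{1/2}\Lambda_{t,\phi},\qquad
\Lambda_{t,\phi}=\begin{pmatrix}e^{-t}&0\\0&e^{t}\end{pmatrix}R_\phi\Lambda,\qquad e^{-2t}=\cos\gamma .
\]
Here $R_\phi$ is the rotation that takes the tilt direction to the first axis.

For uniformly distributed $\phi$, the lattices $\Lambda_{t,\phi}$ become equidistributed as $t\to\infty$ with respect to the invariant probability measure on $SL_2({\mathbb R})/SL_2({\mathbb Z})$, the space of lattices of unit cell area \cite{EM}. This measure has full support. For all large $t$, some azimuth therefore brings $\Lambda_{t,\phi}$ into any prescribed neighbourhood of a triangular lattice.

Fix a small $\epsilon'>0$ and choose $\cos\gamma=(\sqrt3/2)(1+\epsilon')^2\rho$. Then $t\to\infty$ as $\rho\to0$. For suitable azimuths the cross section converges to a triangular lattice of spacing $1+\epsilon'$, so all distances eventually exceed $1+\epsilon'/2$.

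Two rods at perpendicular distance $r\le R$ are displaced along their axes by at most $R/\cos\gamma$. This is $o(L)$ because $\rho L\to\infty$, and hence $w_{ij}=r^{-5}+o(1)$. The boundary of the array is negligible as $N\to\infty$. Taking $R$ large and $\epsilon'$ small gives $W/N\ge w_--\epsilon$. In the truncated model the six nearest neighbours give $w_0-\epsilon$ in the same way.

\end{document}
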